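\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\pay}{pay}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\SaS}{\textsc{Sample-\&-Simulate}}
\newcommand{\Blend}{\textsc{Blend}}

\title{Optimal Budget-Feasible Mechanisms for Divisible Agents:\\
An Approximation Scheme for the Best Truthful Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

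\begin{document}
\maketitle

\begin{abstract}
\noindent
In budget-feasible procurement, a buyer with a fixed budget acquires services from agents whose costs are private. When the services are divisible, an optimal truthful mechanism is known only for large markets. In general markets, the best approximation ratio is known to lie between $e/(e-1)$ and $2$ for linear valuation functions, and between $e/(e-1)$ and $4+2\sqrt3$ for separable concave ones (Amanatidis et al.~\cite{AKMST}).
We give mechanisms that attain the optimal ratio to any accuracy. For every $\eps>0$ we design a deterministic, truthful, budget-feasible, polynomial-time mechanism for separable concave valuation functions whose ratio is within $\eps$ of the best possible. The comparison includes randomized mechanisms and mechanisms with unbounded running time. For linear valuation functions our mechanism is also instance-optimal: for \emph{every} vector of public values, its ratio is within $\eps$ of the best mechanism designed for that vector. In both settings, one explicit market whose size depends only on $\eps$ is hardest up to $\eps$, so the optimal ratio can be computed to any accuracy by a finite linear program.
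\end{abstract}

\section{Introduction}

A buyer wants to purchase services from a group of agents. She knows what each service is worth to her but not what it costs to provide, and her total payment may not exceed her budget. Singer~\cite{Singer} asked what fraction of the full-information optimum a truthful mechanism can guarantee in this situation. His agents are indivisible. Many services, such as working time or transport capacity, can instead be bought in any fraction, and this is the setting we study. It has been examined in two regimes.

\smallskip\noindent\textbf{Large Markets:}
If each agent is negligible and the valuation functions are linear, the optimal ratio is $e/(e-1)\approx1.58$, as shown by Anari, Goel and Nikzad~\cite{AGN}.

\smallskip\noindent\textbf{General Markets:}
Klumper and Sch\"afer~\cite{KS} assumed only that the buyer can afford any single agent, and obtained the ratio $2.62$ for linear valuation functions. Amanatidis, Klumper, Markakis, Sch\"afer and Tsikiridis~\cite{AKMST} improved this to $2$ and gave the ratio $4+2\sqrt3\approx7.46$ for separable concave functions. They left open both the gap $[e/(e-1),2]$ and the improvement of the concave bound.

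\smallskip
For a fixed number of agents, a nearly optimal mechanism can be found by linear programming. That program is exponentially large, and nothing known bounds the number of agents in a hard market. The obstacle is that a general market may contain a few influential agents together with any number of small ones. The price that can be offered to an influential agent depends on the bids of the small agents, which are themselves strategic. We show that all these interactions can be reproduced, truthfully and with arbitrarily small loss, inside a market of constant size.

\subsection{Our Contributions}

Let $\rho(v)$ be the best ratio that a truthful, individually rational, budget-feasible mechanism can guarantee when the public valuation functions are $v=(v_1,\dots,v_n)$. Let $\rho_\lin$ and $\rho_\con$ be the suprema of $\rho(v)$ over all linear and all concave markets of any size.

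\begin{itemize}[leftmargin=*,itemsep=3pt]
\item For concave valuation functions we give a deterministic mechanism with ratio at most $\rho_\con+\eps$ and running time $f(\eps)\poly(n)$ (Theorem~\ref{thm:con}). It replaces each agent by a random surrogate, runs a precomputed mechanism on a shortlist of the surrogates, and allocates the expected outcome. We also show that $\rho_\con\le(e+1)/(e-1)<2.17$ (Proposition~\ref{prop:explicit}), so its ratio is well below the previous $7.46$.

\item For linear valuation functions we give a deterministic mechanism with ratio at most $\rho(v)+\eps$ for every $v$, and running time $2^{\poly(1/\eps)}\poly(n)$ (Theorem~\ref{thm:lin}). In particular, its worst-case ratio is at most $\rho_\lin+\eps$. The additional ingredient is a converse simulation, which turns any mechanism for the true market into an almost equally good mechanism for the surrogate market.

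\item Both $\rho_\lin$ and $\rho_\con$ are computable to any accuracy, and so is $\rho(v)$ for linear $v$, in polynomial time for fixed accuracy. An explicit linear market with $O(\eps^{-8})$ agents has optimal ratio at least $\rho_\lin-\eps$ (Theorem~\ref{thm:small}).
\end{itemize}

These results settle the two questions of~\cite{AKMST} algorithmically, but not numerically. We do not obtain closed forms for $\rho_\lin$ and $\rho_\con$. We have not solved the linear programs, which are very large, and we do not prove here that $\rho_\lin<2$.

\subsection{Further Related Work}

For indivisible agents with additive values, the optimal universally truthful ratio is $2$ and the optimal deterministic ratio lies in $[1+\sqrt2,3]$ \cite{CGL11,GJLZ}. Recent progress on submodular and subadditive objectives is due to Han and Lu~\cite{HL} and Anagnostides et al.~\cite{ABLMVZ}. Agents with several levels of service were introduced by Chan and Chen~\cite{CC}.

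The closest earlier notion of instance-optimality is that of Rubinstein and Zhao~\cite{RZ}. In large markets, they compete on every cost profile with all \emph{uniform} mechanisms. We compete with all mechanisms and make no largeness assumption, but we take the worst case over costs for the given public values. Chen, Gravin and Lu~\cite{CGL14} characterized optimal prior-free auctions for digital goods. Approximating an optimal ratio without knowing its value follows the competitive-ratio approximation schemes of G\"unther, Maurer, Megow and Wiese~\cite{GMMW} for online scheduling.

Several of our tools have well-known ancestors. Computing a mechanism for a small market by linear programming is standard in automated mechanism design~\cite{CS}. Random surrogates appear in Bayesian reductions~\cite{HKM}, although ours use no prior and preserve dominant strategies. Estimating a market parameter without an agent's own bid is a common device~\cite{GH,AGN}. Hiding one agent in a noisy histogram comes from differential privacy~\cite{DMNS,MT}.

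\section{Model and Preliminaries}

\subsection{Divisible Agent Model}

We normalize the budget to $1$. A \emph{market} $v=(v_1,\dots,v_n)$ assigns to each agent $i$ a public, concave, non-decreasing function $v_i:[0,1]\to\mathbb R_{\ge0}$ with $v_i(0)=0$. In a \emph{linear} market we also write $v_i$ for $v_i(1)$. Agent $i$ incurs cost $c_ix_i$ for providing the fraction $x_i$ of her service, where $c_i\ge0$ is private. As in~\cite{AKMST}, an agent who declares a cost above the budget is discarded. We call her \emph{absent} and write $c_i=\infty$. The benchmark is
\[
\OPT_v(c)=\max\Big\{\sum_i v_i(x_i)\ :\ \sum_ic_ix_i\le1,\ x\in[0,1]^n\Big\},
\]
where absent agents are omitted. We drop $v$ and $c$ when they are clear.

A \emph{rule} is a map $c\mapsto x(c)\in[0,1]^n$ such that $x_i$ is non-increasing in $c_i$ and is zero when $i$ is absent. For a non-increasing $y:[0,1]\to\mathbb R_{\ge0}$, put
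\[
\pay(y,z)=z\,y(z)+\int_z^1y(w)\,dw\quad(z\le1),\qquad \pay(y,z)=0\quad(z>1).
\]
By Myerson's characterization~\cite{Myerson,AT}, the allocation of a truthful mechanism is non-increasing in the agent's own cost. Moreover, $p_i(c)=\pay(x_i(\cdot,c_{-i}),c_i)$ are the least payments that make a rule truthful and individually rational. We always use these payments. A rule \emph{spends at most $\beta$} if $\sum_ip_i(c)\le\beta$ for every $c$, and it is \emph{budget-feasible} if it spends at most $1$. Its \emph{value} at $c$ is $\sum_iv_i(x_i(c))$.

A \emph{piece} $q$ of a piecewise linear valuation function is one of its segments, with width $\ell_q$ and value (increment) $d_q$.

\begin{fact}\label{fact:basic}
\begin{enumerate}[(i),itemsep=1pt]
\item $\pay(y,z)$ is linear in $y$, and it does not increase if $y$ is lowered pointwise.
\item Let $s>0$, extend $y$ by zero beyond $1$, and put $y_s(z)=s\,y(sz)$. Then $\pay(y_s,z)\le\pay(y,sz)$.
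\item If $x$ spends at most $\beta\ge1$, then $x/\beta$ is budget-feasible and retains at least a $1/\beta$ fraction of the value.
\item If $v_i$ is piecewise linear and $z_q\in[0,1]$ for each piece $q$, then $v_i(\sum_q\ell_qz_q)\ge\sum_qd_qz_q$.
\end{enumerate}
\end{fact}

Part (ii) is a change of variables, and (iii) and (iv) follow from concavity. By (iv), the benchmark of a piecewise linear market is a fractional knapsack problem whose items are the pieces.

\subsection{Optimal Ratios}

For $\tau_0\ge0$, let $\alpha(v,\tau_0)$ be the supremum of all $a\le1$ for which some budget-feasible rule has value at least $a\OPT_v(c)$ whenever $\OPT_v(c)\ge\tau_0$. Put $\alpha(v)=\alpha(v,0)$ and $\rho(v)=1/\alpha(v)$. Likewise $\alpha_\lin=1/\rho_\lin$ and $\alpha_\con=1/\rho_\con$.

Randomization cannot beat $\alpha(v)$, even if truthfulness, individual rationality and the budget are required only in expectation. The expected allocation of such a mechanism is a budget-feasible rule, and by concavity its value is at least the expected value of the mechanism.

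Throughout, $\eps\le1/10$ is the reciprocal of an integer, and $O(\cdot)$ hides absolute constants. By Proposition~\ref{prop:explicit} we have $\alpha(v)>0.46$ for all $v$, so an additive error $O(\eps)$ in $\alpha$ is an additive error $O(\eps)$ in $\rho$. Our theorems follow by rescaling $\eps$. Running times count arithmetic operations and value queries.

\subsection{Small Markets}

\begin{lemma}\label{lem:lp}
Let $U=(u_1,\dots,u_m)$ be a piecewise linear market, let $\tau_0\ge0$, and put $\gamma=\eps/m$ and $\Gamma=\{0,\gamma,2\gamma,\dots,1\}$. A linear program of size polynomial in $(m/\eps+2)^m$ and the number of pieces yields a number $a\in[\alpha(U,\tau_0),1]$ and a rule with the following properties. The rule depends only on the costs rounded down to $\Gamma$. It spends at most $1+\eps$. At every profile $g\in(\Gamma\cup\{\infty\})^m$ with $\OPT_U(g)\ge\tau_0$, its value is at least $a\OPT_U(g)$.
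\end{lemma}

\begin{proof}
Use variables $x_i(g)\in[0,1]$ for $g\in(\Gamma\cup\{\infty\})^m$, non-increasing in $g_i$ and zero when $g_i=\infty$. Maximize $a\le1$ subject to the value constraints in the statement and
\[
\sum_{i:\,g_i\le1}\Big(g_ix_i(g)+\gamma\sum_{z\in\Gamma,\ z>g_i}x_i(z,g_{-i})\Big)\le1\qquad\text{for all }g.
\]
The value constraints are linear after adding one variable per piece and profile. For any rule, the expression in parentheses is at most $p_i(g)$, by monotonicity. The restriction of a budget-feasible rule to the grid is therefore feasible, which gives $a\ge\alpha(U,\tau_0)$.

Extend an optimal solution to all profiles by rounding costs down. The payment to $i$ then exceeds the expression in parentheses by at most $\gamma$, so the total is at most $1+m\gamma=1+\eps$.
\end{proof}

\section{A Near-Optimal Mechanism for Concave Valuation Functions}\label{sec:con}

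\subsection{The Mechanism}\label{sec:mech}

Suppose first that we know a \emph{scale} $\tau$ with $\tau\le\OPT\le\Lambda\tau$, for a constant $\Lambda$. A piece that is valuable relative to $\tau$ keeps its role. A piece of little value is enlarged to a standard \emph{token}, which enters the auction with correspondingly small probability. Only constantly many kinds of bidders remain, and only the cheapest few of each kind matter. Each agent enters in at most one role at a time, so her bid never competes with itself. The randomness is a device for defining the rule, and we allocate the exact expectation. Finally, we remove the need to know $\tau$ by blending neighbouring scales.

\smallskip\noindent\textbf{Parameters:}
Put $\Lambda=8/\eps$, $\delta=\eps^5$ and $H=2\Lambda/(\eps\delta)$. Let $J$ be the least integer with $\eta:=(1+\eps)^{-J}\le\eps/H$, and put $\theta=\eps\delta/(2J)$. At scale $\tau$, the token value is $t=\delta\tau$.

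\smallskip\noindent\textbf{Interpolation:}
Let $b$ be the largest power of $1/(1+\eps)$ that is at most $\min\{\eta,\eps/n\}$. Replace each $v_i$ by its linear interpolation $\hat v_i$ at $0$ and at the powers of $1/(1+\eps)$ in $[b,1]$. Then $\hat v_i\le v_i$, and $\hat v_i\ge v_i/(1+\eps)$ on $[b,1]$. If $x$ is feasible, then so is the allocation that gives $b+(1-\eps)x_i$ to each present agent. Hence $\OPT_{\hat v}\ge(1-2\eps)\OPT_v$, and it suffices to treat $\hat v$, which we call $v$ from now on.

\smallskip\noindent\textbf{Pieces:}
At scale $\tau$, we classify the pieces of the present agents as follows.
\begin{itemize}[itemsep=1pt]
\item For the $H$ present agents with the largest $v_i(\eta)$, the pieces in $[0,\eta]$ are \emph{free}. Ties are broken by index, and we take all present agents if there are fewer than $H$.
\item A piece in $[\eta,1]$ is \emph{heavy} if its value is at least $\theta\tau$.
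\item Every other piece of positive value is \emph{light}.
\end{itemize}
An agent is \emph{skipped}, and receives nothing at this scale, if $v_i(1)>\Lambda\tau$ or if her light pieces have total value above $\eps t$. This classification depends on which agents are present, but not otherwise on the costs.

\smallskip\noindent\textbf{Surrogates:}
Each present agent $i$ who is not skipped independently draws at most one \emph{option}. Option $j$ has a probability $\pi_{ij}$, a valuation function called its \emph{type}, and a multiplier $s_{ij}$. It creates a \emph{surrogate} of that type with cost $s_{ij}c_i$, who is absent if this cost exceeds $1$.
\begin{itemize}[itemsep=1pt]
\item Each light piece $q$ gives an option with probability $d_q/t$ and multiplier $\ell_qt/d_q$. Its type is the \emph{token} $y\mapsto ty$. Probability times multiplier equals $\ell_q$.
\item If $i$ has heavy pieces, she also has a \emph{heavy option} with probability $1-\eps$ and multiplier $1$. To form its type, round each heavy value $d_q$ down to a number $\tilde d_q$ of the form $\theta\tau(1+\eps)^r$ with $r\in\mathbb Z_{\ge0}$. Arrange these pieces by decreasing slope, and continue the function as a constant up to $1$.
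\end{itemize}
The probabilities sum to at most $1$ because $i$ is not skipped. The number of possible types depends only on $\eps$.

\smallskip\noindent\textbf{The Core:}
For a type $u$, let $d_u$ be the least positive value of one of its pieces, and put $K_u=\lceil\Lambda\tau/d_u\rceil+1$. The \emph{full core} is the market with $K_u$ agents, called \emph{slots}, of each possible type $u$. Up to scaling all values by $\tau$, it depends only on $\eps$. In this section, $U$ is the full core and $\tau_0=0$.

\begin{mechanism}[$\SaS_\tau$]
Apply Lemma~\ref{lem:lp} to $U$ and $\tau_0$, obtaining a number $a$ and the \emph{core rule}. Consider the following experiment.
\begin{enumerate}[itemsep=1pt]
\item Draw the surrogates, and round their costs down to $\Gamma$.
\item For each type, \emph{shortlist} the cheapest present surrogates, breaking ties by agent index, until its slots or its surrogates run out.
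\item Place the shortlisted surrogates of each type in its slots in order of agent index. Treat unfilled slots as absent, and run the core rule. All other surrogates receive $0$.
\end{enumerate}
Let $y_{ij}(c)$ be the expected allocation of $i$'s surrogate, conditional on her drawing option $j$. Let $f_i$ be the total width of her free pieces. Set
\[
x_i^\tau(c)=\min\Big\{1,\ f_i+\sum_j\pi_{ij}s_{ij}\,y_{ij}(c)\Big\}.
\]
\end{mechanism}

For $k\in\mathbb Z$, put $\tau_k=\eps2^{k-2}$, so that $\Lambda\tau_k=2^{k+1}$. Let $w_k$ equal $1$ at $2^k$ and $0$ at every other power of two, and let it be linear between consecutive powers. Then $\sum_kw_k=1$ on $(0,\infty)$.

\begin{mechanism}[\Blend]
Let $M$ be the largest $v_i(1)$ among the present agents. If there are none or $M=0$, buy nothing. For each present agent $i$, put
\[
Z_i=\OPT(\infty,c_{-i})+M/\eps,\qquad x_i(c)=\sum_kw_k(Z_i)\,x_i^{\tau_k}(c).
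\]
Use the rule $x/\beta$, where $\beta=(1+2\eps)(1+12\eps)$.
\end{mechanism}

\begin{theorem}\label{thm:con}
\Blend{} is deterministic, truthful, individually rational and budget-feasible. On every concave market its approximation ratio is at most $\rho_\con+O(\eps)$. Its running time is $f(\eps)\poly(n)$, for a computable function $f$.
\end{theorem}

The running time, including that of the payments, is established in Appendix~\ref{app:time}. We prove the other properties through the following lemmata.

\subsection{Analysis at a Fixed Scale}

Let $F$ be the total value of the free pieces of the agents who are not skipped. Let $V$ be the random value that the core rule obtains in the experiment, measured by the surrogates' types.

\begin{lemma}\label{lem:lift}
For any choice of the numbers of slots, $x^\tau$ is a rule that spends at most $1+2\eps$. Its value is at least $F+\E V$.
\end{lemma}

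\begin{proof}
Fix all draws and vary the cost of one surrogate. It is shortlisted on an initial interval of costs, and on that interval the shortlist and the assignment to slots do not change. Its allocation is thus the core rule's allocation to a fixed slot on that interval, and zero afterwards. This is non-increasing, and its payment is at most that of the slot. The payments to all surrogates therefore total at most $1+\eps$ for every draw.

Conditional on option $j$, the other surrogates do not depend on $c_i\in[0,1]$. So $y_{ij}$ is non-increasing in $c_i$. By Fact~\ref{fact:basic}(i) and (ii), the payment for the term $s_{ij}y_{ij}$ is at most the expected payment to $i$'s surrogate conditional on $j$. Multiplying by $\pi_{ij}$ and summing over $i$ and $j$ gives at most $1+\eps$. The constant terms $f_i$ add at most $H\eta\le\eps$, and truncation at $1$ only lowers payments.

For the value, suppose that $i$'s heavy option has type $u$ and expected allocation $y$. Then $u(y)=\sum_q\tilde d_qz_q$ for some fractions $z_q$ of her heavy pieces with $\sum_q\ell_qz_q\le y$. Apply Fact~\ref{fact:basic}(iv) with fraction $1$ on her free pieces, $y_{iq}$ on each light piece $q$, and $(1-\eps)z_q$ on each heavy piece $q$. The total width is at most $x_i^\tau$. Hence $v_i(x_i^\tau)$ is at least the value of her free pieces plus
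\[
\sum_{q\text{ light}}\pi_{iq}\,t\,y_{iq}+(1-\eps)u(y),
\]
where the last term is omitted if she has no heavy option. By concavity of $u$, this is at least the expected value obtained from her surrogate.
\end{proof}

Let $\OPT'$ be the benchmark for the market of all surrogates at their unrounded costs. Let $\OPT''$ be the benchmark for the shortlist at the rounded costs.

\begin{lemma}\label{lem:short}
Suppose that, for each type $u$, either there are $K_u$ slots or all present surrogates of type $u$ are shortlisted. Then $\OPT''\ge\min\{\OPT',\Lambda\tau\}$.
\end{lemma}

\begin{proof}
Take an optimal solution for all surrogates at the rounded costs that uses no piece of value zero and at most one piece fractionally. Its value is at least $\OPT'$. Whenever it uses a surrogate outside the shortlist while a shortlisted one of the same type is unused, exchange the two. This does not increase the cost.

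If only shortlisted surrogates remain in use, we are done. Otherwise all $K_u$ shortlisted surrogates of some type $u$ are in use, and they alone contribute at least $(K_u-1)d_u\ge\Lambda\tau$.
\end{proof}

We next show that sampling preserves the benchmark. Fix an optimal solution, given by fractions $z_q$ of the pieces. Let $R$ be the value it obtains from pieces that are not free.

\begin{lemma}\label{lem:sample}
If $\tau\le\OPT\le\Lambda\tau$, then no present agent is skipped, $F+R\ge\OPT$, and
\[
\E\min\{\OPT',R\}\ge R-O(\eps)\OPT.
\]
\end{lemma}

\begin{proof}
Each present agent is affordable, so $v_i(1)\le\Lambda\tau$. All free pieces are affordable together. So an agent whose pieces in $[0,\eta]$ are not free has $v_i(\eta)\le\OPT/H\le\eps t/2$. Her light pieces in $[\eta,1]$ have total value at most $J\theta\tau=\eps t/2$. Hence nobody is skipped, and $F+R\ge\OPT$.

Call a light piece $q$ of agent $i$ \emph{expensive} if its token would cost more than $\eps^2$, that is, if $d_q<\ell_qc_it/\eps^2$. Since the optimal solution costs at most $1$, it obtains at most $t/\eps^2\le\eps\OPT$ from expensive pieces.

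We build a solution for the surrogates. If an agent draws a light piece $q$ that is not expensive, buy the fraction $z_q$ of the token and credit the value $tz_q$. If she draws her heavy option, buy the amount $\sum_q\ell_qz_q$ and credit $\sum_q\tilde d_qz_q$, summing over her heavy pieces. By Fact~\ref{fact:basic}(iv), the credit is at most the actual value. Let $Y=Y_h+Y_l$ be the total credit and $C=C_h+C_l$ the total cost, split into heavy and light parts. Split $R=R_h+R_l$ in the same way.

Always $Y_h\le R_h$, and $\E Y_h\ge(1-2\eps)R_h$. The variable $Y_l$ is a sum of independent terms in $[0,t]$, one per agent, and its mean lies in $[R_l-\eps\OPT,R_l]$. Thus $\Var Y_l\le tR_l\le\delta\OPT^2$, and
\[
\E Y\ge R-3\eps\OPT,\qquad \E(Y-R)^+\le\sqrt\delta\,\OPT.
\]
Similarly, $C_h$ never exceeds the cost of the heavy pieces in the optimal solution, and $\E C_l$ does not exceed the cost of the light ones. As $C_l$ is a sum of independent terms in $[0,\eps^2]$, we get $\Var C_l\le\eps^2$ and $\E(C-1)^+\le\eps$.

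Dividing our solution by $\max\{1,C\}$ makes it feasible. Therefore
\[
\min\{\OPT',R\}\ge\frac{\min\{Y,R\}}{\max\{1,C\}}\ge Y-(Y-R)^+-R\,(C-1)^+ .
\]
Taking expectations completes the proof.
\end{proof}

With the full core and $\tau_0=0$, we have $V\ge a\OPT''$. Since $R\le\OPT$ and $a\le1$, the three lemmata give
\begin{equation}\label{eq:scale}
\sum_iv_i(x_i^\tau(c))\ge(a-O(\eps))\OPT(c)\qquad\text{whenever }\tau\le\OPT(c)\le\Lambda\tau .
\end{equation}

\subsection{Removing the Scale}

\begin{lemma}\label{lem:blend}
Suppose that each $x^{\tau_k}$ is a rule that spends at most $1+2\eps$, and that it has value at least $a'\OPT$ whenever $\tau_k\le\OPT\le\Lambda\tau_k$, where $a'\in[0,1]$. Then \Blend{} is a budget-feasible rule with value at least $(a'-O(\eps))\OPT$ at every profile.
\end{lemma}

\begin{proof}
The number $Z_i$ does not depend on $c_i\in[0,1]$. Hence $x$ is a rule, and its payment to $i$ is $\sum_kw_k(Z_i)p_i^{\tau_k}(c)$.

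Put $Z=\OPT(c)+M/\eps$. Removing one agent lowers the benchmark by at most $M$, so $0\le Z-Z_i\le M\le\eps Z_i$. We claim that
\begin{equation}\label{eq:weights}
|w_k(Z_i)-w_k(Z)|\le4\eps .
\end{equation}
If the two weights differ, then $Z_i<2^{k+1}$, so $Z-Z_i\le\eps2^{k+1}$. The slope of $w_k$ is at most $2^{1-k}$ in absolute value, which proves~\eqref{eq:weights}.

At most three of the functions $w_k$ are nonzero somewhere on $[Z/(1+\eps),Z]$. Summing over these, the total payment under $x$ is at most $\sum_k(w_k(Z)+4\eps)(1+2\eps)\le\beta$.

By concavity and~\eqref{eq:weights}, the value of $x$ is at least
\[
\sum_k\big(w_k(Z)-4\eps\big)^+\sum_iv_i(x_i^{\tau_k}(c)).
\]
At most two indices have $w_k(Z)>0$, and for each of them $2^{k-1}<Z<2^{k+1}$. Since $M\le\OPT$, we have $\eps Z/2\le\OPT\le Z$. Thus $\tau_k\le\OPT\le\Lambda\tau_k$ for these indices, and the value is at least $(1-8\eps)a'\OPT$. Now apply Fact~\ref{fact:basic}(iii).
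\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:con}]
The full core $U$ is itself a concave market, so Lemma~\ref{lem:lp} gives $a\ge\alpha(U)\ge\alpha_\con$. Combine this with Lemma~\ref{lem:lift}, inequality~\eqref{eq:scale} and Lemma~\ref{lem:blend}.
\end{proof}

\section{An Instance-Optimal Mechanism for Linear Valuation Functions}\label{sec:lin}

For a linear market we omit the interpolation and treat each agent as a single piece. That is, we use $\eta=0$, $J=1$ and $\theta=\eps\delta/2$, and there are no free pieces. At scale $\tau$, agent $i$ is light if $0<v_i<\theta\tau$, heavy if $\theta\tau\le v_i\le\Lambda\tau$, and skipped if $v_i>\Lambda\tau$. All types are now linear, and the lemmata of Section~\ref{sec:con} hold with the same proofs.

\subsection{The Hardest Markets Are Small}

\begin{theorem}\label{thm:small}
Let $U_\con$ and $U_\lin$ be the full cores for concave and for linear markets, and let $a_\con$ and $a_\lin$ be the values of their linear programs with $\tau_0=0$. For $*\in\{\con,\lin\}$,
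\[
\alpha_*\le\alpha(U_*)\le a_*\le\alpha_*+O(\eps).
\]
The market $U_\lin$ has $O(\eps^{-8})$ agents. In particular, $\rho_\con$ and $\rho_\lin$ can be computed to any accuracy.
\end{theorem}

\begin{proof}
The first inequality holds because $U_*$ belongs to the class, and the second is Lemma~\ref{lem:lp}. By~\eqref{eq:scale} and Lemma~\ref{lem:blend}, \Blend{} guarantees the fraction $a_*-O(\eps)$ on every market in the class, which gives the third.

In $U_\lin$, the heavy type of value $\theta\tau(1+\eps)^r\le\Lambda\tau$ has $O((\Lambda/\theta)(1+\eps)^{-r})$ slots. These numbers sum to $O(\Lambda/(\theta\eps))=O(\eps^{-8})$. The token has $K_\tok=O(\eps^{-6})$ slots.
\end{proof}

\subsection{A Core Tailored to the Market}

The full core may be harder than the given market. To be optimal for a particular $v$, we use only as many slots as $v$ can support, holding a little of the light agents' value in reserve.

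Let $D$ be the least integer with $(1+\eps)^{1-D}\le\eps/K_\tok$, and put $T=D/\eps$. Then $1/\eps\le D=O(\eps^{-1}\log(1/\eps))$. At scale $\tau$, let $W$ be the total value of the light agents of $v$, and let $n_u$ be the number of its heavy agents of type $u$. Both quantities count present and absent agents. The \emph{tailored core} $U(v,\tau)$ has $\min\{K_u,n_u\}$ slots of each heavy type $u$, and
\[
K_0=\min\big\{K_\tok,\ (\lfloor W/t\rfloor-DT)^+\big\}
\]
token slots. We run $\SaS_\tau$ with this core and $\tau_0=\tau/2$, and write $a_\tau$ for the value of its linear program. If the core is empty, we set $a_\tau=1$ and buy nothing. Our parameters satisfy
\begin{equation}\label{eq:params}
DT\,t=O(\eps)\tau,\qquad K_\tok\,t/T=O(\eps)\tau,\qquad t\sqrt{D(K_\tok+DT+1)}=O(\eps)\tau .
\end{equation}
Indeed, up to factors logarithmic in $1/\eps$, the first and third expressions are of order $\eps^2\tau$ and $\eps^{3/2}\tau$. The second bound follows from $K_\tok t=O(\tau/\eps)$ and $T\ge\eps^{-2}$.

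\begin{theorem}\label{thm:lin}
With tailored cores, \Blend{} is deterministic, truthful, individually rational and budget-feasible. On every linear market $v$, its approximation ratio is at most $\rho(v)+O(\eps)$. It runs in time $2^{\poly(1/\eps)}\poly(n)$, and $\rho(v)$ can be computed within $O(\eps)$ in the same time.
\end{theorem}

We need two lemmata. The first says that the smaller core still suffices.

\begin{lemma}\label{lem:tailored}
If $\tau\le\OPT\le\Lambda\tau$, then $x^\tau$ has value at least $(a_\tau-O(\eps))\OPT$.
\end{lemma}

\begin{proof}
Let $X$ be the number of tokens drawn. Put $L=t(X-K_0)^+$ if $K_0<K_\tok$, and $L=0$ otherwise. When $K_0<K_\tok$, delete the tokens that are not shortlisted; this lowers $\OPT'$ by at most $L$. Lemma~\ref{lem:short} then gives $\OPT''\ge\min\{\OPT',\Lambda\tau\}-L$.

If $K_0<K_\tok$, the mean and the variance of $X$ are at most $W/t<K_0+DT+1$. By~\eqref{eq:params},
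\[
\E L\le t\big(DT+1+\sqrt{K_\tok+DT+1}\big)=O(\eps)\tau .
\]
Put $S=\min\{\OPT'',\OPT\}$. Here $R=\OPT$, so Lemma~\ref{lem:sample} gives $\E(\OPT-S)=O(\eps)\OPT$. By Markov's inequality, $\Pr[S<\tau/2]=O(\eps)$. Since $V\ge a_\tau S$ whenever $S\ge\tau/2$, the claim follows from Lemma~\ref{lem:lift}.
\end{proof}

The second lemma is the converse simulation. A token could be imitated by a group of light agents, but then its bid would move all their bids at once, and the truthfulness of a mechanism for $v$ says nothing about such a change. Instead, we draw the light agents' costs from a noisy histogram of the token bids. Each token is treated like one randomly chosen light agent, facing a histogram from which its own bid has been removed. The noise makes these different histograms nearly indistinguishable, which protects the budget.

\begin{lemma}\label{lem:converse}
For every linear market $v$ and every scale $\tau$, we have $\alpha(U(v,\tau),\tau/2)\ge\alpha(v)-O(\eps)$.
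\end{lemma}

\begin{proof}
Let $x^*$ be a budget-feasible rule for $v$ that guarantees a fraction $\alpha\ge\alpha(v)-\eps$, and let $p^*$ be its payments. Identify the heavy slots with distinct heavy agents of the corresponding types. For such a slot, the value in $U=U(v,\tau)$ lies between $v_i/(1+\eps)$ and $v_i$. If $K_0=0$, it suffices to run $x^*$ with all other agents absent. So assume $K_0>0$, in which case $K_0+DT\le W/t$.

Put $b_d=(1+\eps)^{d-D}$ for $d=1,\dots,D$. Given a profile for $U$, round the cost of each present token \emph{up} to the nearest $b_d$. Let $h^0_d$ be the number of tokens rounded to $b_d$. Rounding raises the cost of a feasible solution to at most $1+\eps+K_0b_1\le1+2\eps$. The benchmark after rounding therefore satisfies $\OPT^\uparrow\ge\OPT_U/(1+2\eps)$.

\smallskip\noindent\underline{Step 1: Simulating a histogram.}
For $h\in\mathbb Z_{\ge0}^D$ with $\sum_dh_d\le K_0+DT$, define a random profile $c^h$ for $v$ as follows. The agents identified with heavy slots have the costs of those slots. Independently, each light agent $j$ has cost $b_dv_j/t$ with probability $h_dt/W$, for each $d$, and is otherwise absent. All remaining agents are absent. The probabilities sum to at most $1$, and these costs are at most $1$ because $v_j<t$.

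For a heavy slot $i$, put $X_i(h)=\E x_i^*(c^h)$ and $P_i(h)=\E p_i^*(c^h)$. For $z\in[0,1]$, put
\[
Y(z,h)=\sum_{j\text{ light}}\frac{v_j}{W}\,\E\,x_j^*\big(zv_j/t,\ c^h_{-j}\big),\qquad Q(z,h)=\pay\big(Y(\cdot,h),z\big).
\]
The function $Y(\cdot,h)$ is non-increasing and takes values in $[0,1]$. Fact~\ref{fact:basic}(ii) with $s=v_j/t$ gives
\[
Q(z,h)\le\frac tW\sum_{j\text{ light}}\E\,p_j^*\big(zv_j/t,\ c^h_{-j}\big).
\]
Since the light agents' costs are independent, the properties of $x^*$ imply, for every $h$,
\begin{align}
\sum_iP_i(h)+\sum_dh_d\,Q(b_d,h)&\le1,\label{eq:simpay}\\
\sum_iv_iX_i(h)+t\sum_dh_d\,Y(b_d,h)&\ge\alpha\,\E\OPT_v(c^h).\label{eq:simval}
\end{align}

Suppose that $h\ge h^0$ coordinatewise, and let $m_d$ be the total value of the light agents placed in class $d$. Its mean is $h_dt$ and its variance is at most $h_dt^2$, so $\E(h_d^0t-m_d)^+\le t\sqrt{h_d}$. These agents have the same cost per unit of value as a token of cost $b_d$. We can thus copy an optimal solution for the rounded profile, up to these shortfalls. By the Cauchy--Schwarz inequality and~\eqref{eq:params},
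\begin{equation}\label{eq:simopt}
\E\OPT_v(c^h)\ge\OPT^\uparrow-t\sum_d\sqrt{h_d}\ge\OPT^\uparrow-O(\eps)\tau .
\end{equation}

\smallskip\noindent\underline{Step 2: The rule for $U$.}
Let $G$ be uniform on $\{1,\dots,T\}^D$, and let $e_d$ be the $d$-th unit vector. Allocate
\[
\E_G\,X_i(h^0+G)\ \text{ to heavy slot }i,\qquad \E_G\,Y(b_d,\ h^0-e_d+G)\ \text{ to a token rounded to }b_d .
\]
The vector $h^0$ does not depend on the cost of a heavy slot. The vector $h^0-e_d$ is the histogram of the \emph{other} tokens, so it does not depend on the cost of the token in question. Hence this is a rule.

Heavy slot $i$ is paid $\E_GP_i(h^0+G)$. A token's allocation is constant between its cost and $b_d$, and beyond $b_d$ rounding up only lowers it. So it is paid at most $\E_GQ(b_d,h^0-e_d+G)$.

\smallskip\noindent\underline{Step 3: Budget and value.}
The vectors $h^0-e_d+G$ and $h^0+G$ are uniform on two boxes. The first box is obtained from the second by removing the face $h_d=h_d^0+T$ and adding the face $h_d=h_d^0$. Each face has probability $1/T$. On the added face, \eqref{eq:simpay} gives $h_d^0\,Q(b_d,h)\le1$. Consequently
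\[
h_d^0\,\E_GQ(b_d,h^0-e_d+G)\le h_d^0\,\E_GQ(b_d,h^0+G)+1/T .
\]
Sum over $d$ and apply~\eqref{eq:simpay} to $h=h^0+G\ge h^0$. The rule spends at most $1+D/T=1+\eps$.

Since $0\le Y\le1$, the same comparison shows that a token rounded to $b_d$ receives at least $\E_GY(b_d,h^0+G)-1/T$. Also $h_d^0\ge h_d-T$ for $h=h^0+G$. If the heavy slots are valued at $v_i$, the rule therefore obtains at least the expectation over $G$ of the left side of~\eqref{eq:simval}, minus $K_0t/T+DTt$. By~\eqref{eq:params}, \eqref{eq:simval} and~\eqref{eq:simopt}, its value in $U$ is at least
\[
\frac{\alpha\OPT^\uparrow-O(\eps)\tau}{1+\eps}.
\]
When $\OPT_U\ge\tau/2$, this is at least $(\alpha-O(\eps))\OPT_U$. Fact~\ref{fact:basic}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
In \Blend, the number $M$ is one of the $v_i$, and $Z$ and all $Z_i$ lie in $[M/\eps,\,M/\eps+nM]$. So over all profiles only $O(n\log(n+1))$ scales can receive positive weight. Let $\hat a$ be the least $a_\tau$ over these scales.

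Lemmata~\ref{lem:lp} and~\ref{lem:converse} give $\hat a\ge\alpha(v)-O(\eps)$. By Lemmata~\ref{lem:lift}, \ref{lem:tailored} and~\ref{lem:blend}, the mechanism is a budget-feasible rule that guarantees the fraction $\hat a-O(\eps)$. This proves the claimed ratio. It also shows that $\hat a\le\alpha(v)+O(\eps)$, so $1/\hat a$ approximates $\rho(v)$. Each core has $O(\eps^{-8})$ agents, and the running time follows from Appendix~\ref{app:time}.
\end{proof}

\section{Conclusion and Future Work}

For divisible agents, the best truthful ratio is determined to any accuracy by a market of constant size, and it can be attained to that accuracy in polynomial time. For linear valuation functions, the same holds for each market separately.

Several questions remain. The first is to find the numerical values of $\rho_\lin$ and $\rho_\con$, and to decide whether they are equal. Much smaller cores would put this within reach of computation. The second is instance-optimality for concave markets, where our tokens forget the shapes of the light agents' valuation functions. The third is the deterministic problem for indivisible agents. Our reduction relies on averaging allocations and on scaling them by $1-O(\eps)$, and neither operation is available there.

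\appendix

\section{An Explicit Bound for Concave Valuation Functions}

The following bound applies the logarithmic allocation function of Anari et al.~\cite{AGN} to each piece, and averages the result with buying the most valuable agent.

\begin{proposition}\label{prop:explicit}
$\rho_\con\le(e+1)/(e-1)$.
\end{proposition}

\begin{proof}
By the interpolation in Section~\ref{sec:mech} with $\eps\to0$, it suffices to treat piecewise linear markets. We ignore pieces of value zero. Let $g(z)=\ln(e-(e-1)z)$ on $[0,1]$ and $g(z)=0$ beyond $1$, and put $Q(z)=\pay(g,z)$. Differentiation shows that
\begin{equation}\label{eq:agn}
g(z)=(1-1/e)\big(Q(z)+(1-z)^+\big).
\end{equation}
The function $Q$ is continuous and non-increasing, with $Q(0)=1/(e-1)$.

At \emph{rate} $\lambda>0$, buy the fraction $g(\lambda\ell_qc_i/d_q)$ of each piece $q$ of agent $i$. By Fact~\ref{fact:basic}(ii), her payment is at most
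\[
S_i(\lambda)=\sum_q\frac{d_q}{\lambda}\,Q(\lambda\ell_qc_i/d_q)\le\frac{M}{(e-1)\lambda},
\]
where $M>0$ is the largest $v_j(1)$ among the present agents. The function $S_i$ is continuous and non-increasing. Define $\lambda_i$ and $\bar\lambda$ by
\[
\frac{M}{(e-1)\lambda_i}+\sum_{j\ne i}S_j(\lambda_i)=1,\qquad
\frac{M}{(e-1)\bar\lambda}+\sum_jS_j(\bar\lambda)=1,
\]
where the sums run over present agents. Then $\lambda_i\le\bar\lambda$. Serve each agent $i$ at rate $\lambda_i$, which does not depend on her cost. If $\lambda_i$ is the smallest rate, the total payment is at most $\sum_jS_j(\lambda_i)\le1$.

Each piece is bought at least to the extent that it would be at rate $\bar\lambda$. By Fact~\ref{fact:basic}(iv) and~\eqref{eq:agn}, the value is at least
\[
(1-1/e)\Big(\bar\lambda-\frac{M}{e-1}+\sum_{i,q}(d_q-\bar\lambda\ell_qc_i)^+\Big)\ge(1-1/e)\OPT-\frac Me,
\]
where the inequality is weak duality for the fractional knapsack problem.

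Give this rule weight $e/(e+1)$. Give weight $1/(e+1)$ to the rule that buys the most valuable present agent entirely, at price $1$. The average is budget-feasible, and its value is at least $\frac{e-1}{e+1}\OPT$.
\end{proof}

\section{Efficient Computation of Allocations and Payments}\label{app:time}

The interpolation uses $O(\eps^{-1}\log(n/\eps))$ value queries per agent, and each agent has at most that many options. The numbers $Z_i$ are optima of fractional knapsack problems. Each core has a size bounded in terms of $\eps$, so Lemma~\ref{lem:lp} takes time that depends only on $\eps$.

To compute $y_{ij}(c)$ exactly, fix the type and rounded cost of $i$'s surrogate, and process the agents in order of index. As a \emph{state}, record the shortlist of the surrogates processed so far: a list of types and rounded costs in order of index, with $i$'s entry marked if it is there. A surrogate who leaves the shortlist never returns. The next state is determined by the current state and the next agent's draw. We can therefore propagate the distribution over states, and apply the core rule to each final state. If the core has $m$ slots, there are at most $(m/\eps)^{O(m)}$ states. In the linear case this is $2^{\poly(1/\eps)}$.

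As a function of $c_i$, the quantity $y_{ij}$ is a step function whose breakpoints belong to $\{g/s_{ij}:g\in\Gamma\}$. The weights $w_k(Z_i)$ do not depend on $c_i$, and at most two of them are nonzero. Hence $x_i(\cdot,c_{-i})$ is a step function with $f(\eps)\poly(n)$ known breakpoints, and the payment is a sum over its steps.

\end{document}
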